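\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf Bribeproof mechanisms beyond binary allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism is \emph{bribeproof} if no agent can profitably pay another one to lie. Mihal\'ak, Penna and Widmayer~\cite{MPW} showed that, when private costs take two values, such mechanisms can minimize the social cost in every problem with $0/1$ allocations. They asked whether the makespan can be minimized too, and which approximations are possible with three or more values.

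We extend their theorem to a necessary and sufficient condition on arbitrary allocations, which holds for instance for capacitated min-cost flow, and we answer both questions. With two values, a bribeproof mechanism minimizes the makespan on related machines \emph{exactly}. With three or more values, no bribeproof path auction, even a randomized one, has a better worst-case ratio than choosing a fixed path.
\end{abstract}

\section{Introduction}
In a strategyproof mechanism an agent cannot help herself by lying. She may still help somebody else, who is then willing to pay for the favor. Suppose two carriers can do a job at costs $1$ and $2$, and the cheaper one is hired and paid the other's bid. If the loser bids $10$ instead of $2$, she loses nothing, and the two have $8$ more units of money to share.

Schummer~\cite{Sch} called a mechanism \emph{bribeproof} if no such deal exists, and proved that on rich domains these mechanisms are constant. Mihal\'ak, Penna and Widmayer~\cite{MPW} found that the picture changes when each agent's cost per unit of work is either $L$ or $H$. Their main theorem can be stated as follows:
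\begin{quote}
If every agent gets either zero or one unit of work, then minimizing the weighted social cost with a fixed tie-breaking order, and paying $\frac{L+H}{2}$ per unit, is strongly bribeproof.
\end{quote}
They also proved two negative results, each of which comes with an open question:
\begin{itemize}
\item For scheduling on related machines, a fixed price per unit of work cannot approximate the makespan better than $2/\sqrt3$. Can other payments do better?
\item With three values, no bribeproof mechanism always selects a shortest path. How well can the shortest path be approximated?
\end{itemize}

\subsection{Our contribution}
We determine how far the theorem above extends, and we settle the two questions.
\begin{itemize}
\item \emph{Binary allocations are not needed.} The theorem holds whenever the edges of the polytope of feasible allocations are parallel to vectors with entries in $\{0,\pm1\}$. We call such problems \emph{balanced}. Conversely, every other problem has weights and public costs for which no exact mechanism is bribeproof, whatever its payments (Theorem~\ref{th:balanced}).
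\item \emph{Beyond this, the trivial ratio is optimal.} If costs lie in $\{w_1<\dots<w_k\}$, a fixed allocation approximates the social cost within $w_k/w_1$. For every domain with $k\ge3$ this is the best ratio for path auctions, even with randomization. For $k=2$ it is the best ratio once two different positive amounts of work are allowed (Theorem~\ref{th:apx}).
\item \emph{The makespan can be minimized exactly} on every two-values domain, for any number of machines and any job sizes (Theorem~\ref{th:makespan}). There is also a bribeproof polynomial-time approximation scheme (Corollary~\ref{cor:ptas}).
\item \emph{The makespan result is sharp.} It fails for strong bribeproofness (Theorem~\ref{th:strong}), and three values can force a ratio of at least $3/2$ (Theorem~\ref{th:three}). With two values, a ratio of $2$ is achievable against coalitions of any size (Theorem~\ref{th:two}).
\end{itemize}
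The makespan mechanism uses a new kind of payments (Section~\ref{sec:ranked}). Each machine is refunded her reported cost, each fast machine gets a bonus that depends on her rank among the fast machines, and all machines get a common lump sum. What a lie gives to another machine is then never more than what it takes from the liar.

\subsection{Related work}
The impossibility theorem of~\cite{Sch} was strengthened in~\cite{Miz}. For one-parameter agents with continuous types, Goldberg and Hartline~\cite{GH} showed that resistance to side payments essentially forces posted prices. These results do not apply to finite domains, where, to our knowledge, the best previous results are those of~\cite{MPW}. We use their linear payments and their bounded influence condition.

For related machines, strategyproofness is compatible with the optimal makespan~\cite{AT} and with a polynomial-time approximation scheme~\cite{CK}. Optimal collusion-resistant mechanisms are known when reports can be verified~\cite{PV}; we use no verification. Ferraioli, Meier, Penna and Ventre~\cite{FMPV} study small domains under a different requirement, obvious strategyproofness. For \emph{identical} jobs they obtain the optimum with two values and a lower bound of $\sqrt n$ with three. The property behind our Theorem~\ref{th:two} is akin to their strong monotonicity.

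Classifying problems by the directions in which an optimal solution can change is the idea behind the demand types of Baldwin and Klemperer~\cite{BK}. The proof of Theorem~\ref{th:balanced} follows the optimum along edges, as in parametric linear programming~\cite{GS}. Corollary~\ref{cor:ptas} uses the familiar device of optimizing over a fixed range~\cite{NR}.

\subsection{Preliminaries}
We use the model of~\cite{MPW}. There are $n\geq 2$ agents and a finite set $\cA\subseteq\R_+^n$ of feasible allocations. Agent $i$ has a private type $\theta_i$ in a public domain $\{w_1<\dots<w_k\}$, and allocation $a$ costs her $\theta_ia_i$. For $k=2$ we write the domain as $\{L,H\}$ and speak of \emph{low} and \emph{high} agents. Types are assumed positive whenever we discuss ratios or makespans. In a \emph{path auction}, the agents are the edges of a graph and $\cA$ consists of the incidence vectors of the paths between two given nodes.

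A mechanism $(A,p)$ maps reports $\hat\theta$ to an allocation $A(\hat\theta)\in\cA$ and payments $p_i(\hat\theta)$. The utility of agent $i$ is $p_i(\hat\theta)-\theta_iA_i(\hat\theta)$. The mechanism is \textbf{bribeproof} if no coalition of one or two agents can raise its total utility by having one member misreport. It is \textbf{strongly bribeproof} if this holds even when both members may misreport, and \textbf{collusion-proof} if it holds for all coalitions and all their joint misreports.

We often specify the payments through the truthful utilities
\[
u_i(\theta):=p_i(\theta)-\theta_iA_i(\theta).
\]

\begin{lemma}\label{le:local}
A mechanism is bribeproof if and only if, for every agent $i$, all $\theta=(w,\theta_{-i})$ and $\theta'=(w',\theta_{-i})$ with $w<w'$, and every $f\in\{u_i\}\cup\{u_i+u_j: j\ne i\}$,
\[
(w'-w)A_i(\theta')\ \le\ f(\theta)-f(\theta')\ \le\ (w'-w)A_i(\theta).
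\]
In particular, $A_i$ is nonincreasing in $\theta_i$.
\end{lemma}
\begin{proof}
If the true types are $\theta$ and the reports are $\theta'$, the coalition corresponding to $f$ gets $f(\theta')+(w'-w)A_i(\theta')$ instead of $f(\theta)$. In the opposite case it gets $f(\theta)-(w'-w)A_i(\theta)$ instead of $f(\theta')$.
\end{proof}

\begin{lemma}\label{le:square}
Fix the types of all agents except $i$ and $j$, and let $w<w'$ and $z<z'$. Suppose that, for both $\theta_j=z$ and $\theta_j=z'$, a bribeproof mechanism returns $a$ when $\theta_i=w$ and $b$ when $\theta_i=w'$. Then
\[
(z'-z)\,|a_j-b_j|\le(w'-w)(a_i-b_i).
\]
\end{lemma}
\begin{proof}
Let $f=u_i+u_j$ and $X=f(w,z)-f(w,z')-f(w',z)+f(w',z')$. Lemma~\ref{le:local} for $j$ gives $X=(z'-z)(a_j-b_j)$. Lemma~\ref{le:local} for $i$ shows that $X$ is the difference of two numbers between $(w'-w)b_i$ and $(w'-w)a_i$.
\end{proof}

\section{Two classes of bribeproof mechanisms}
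Throughout this section the domain is $\{L,H\}$.

\subsection{Linear payments}
The \emph{midpoint payments} are $p_i=\frac{L+H}{2}A_i$. An algorithm has \emph{bounded influence} if, for all $i$, $j$ and $\theta_{-i}$,
\begin{equation}\label{eq:influence}
|A_j(L,\theta_{-i})-A_j(H,\theta_{-i})|\le A_i(L,\theta_{-i})-A_i(H,\theta_{-i}).
\end{equation}
It is shown in~\cite{MPW} that this is equivalent to bribeproofness of the midpoint payments. The strong version needs no further condition.

\begin{lemma}\label{le:midpoint}
An algorithm with bounded influence is strongly bribeproof under midpoint payments.
\end{lemma}
\begin{proof}
The utility of agent $i$ is $\frac{H-L}{2}A_i$ if she is truly low and $-\frac{H-L}{2}A_i$ if she is truly high. By~\eqref{eq:influence}, when $i$ replaces a false report with the true one she gains a nonnegative amount, and no other single agent loses more than this amount. This holds whatever the others report. Hence a coalition of at most two agents can correct its false reports one at a time without ever losing.
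\end{proof}

\subsection{Payments based on ranks}\label{sec:ranked}
The \emph{rank} of a low agent is her position, in index order, among the low agents.

\begin{definition}[ranked mechanism]
Let $v^0,\dots,v^n\in\R_+^n$ be vectors with nonincreasing entries. When there are $s$ low agents, the one of rank $\ell$ gets work $v^s_\ell$, and the high agents get $v^s_{s+1},\dots,v^s_n$ in index order. Set $h_s:=v^s_{s+1}$ for $s<n$, $h_n:=0$, and
\[
\phi(\ell,s):=\max\{h_{\ell-1},\dots,h_s\},\qquad
r_s:=\frac12\sum_{t=s}^{n-1}\max\{h_{t+1}-h_t,\,0\}.
\]
The payments are given by
\[
u_j(\theta)=(H-L)\cdot
\begin{cases}
r_s+\phi(\ell,s)&\text{if $j$ is low and has rank $\ell$,}\\
r_s&\text{if $j$ is high.}
\end{cases}
\]
\end{definition}

We call $\phi$ the \emph{bonus} and $r_s$ the \emph{lump sum}. Both are nonnegative, so participation is voluntary.

\begin{theorem}\label{th:ranked}
The ranked mechanism is bribeproof provided that
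\begin{equation}\label{eq:star}
v^t_{s+1}\ge v^s_{s+1}\qquad\text{for all }0\le s<t\le n.
\end{equation}
\end{theorem}
\begin{proof}
We first note that
\begin{equation}\label{eq:bonus}
\phi(\ell,t)\le v^t_\ell\qquad\text{for }1\le\ell\le t\le n.
\end{equation}
Indeed, $h_t\le v^t_\ell$ because $v^t$ is sorted and nonnegative, and for $\ell-1\le s<t$ condition~\eqref{eq:star} gives $h_s\le v^t_{s+1}\le v^t_\ell$.

Let agent $i$ switch from $H$ to $L$, so that the number of low agents goes from $s$ to $s+1$. Let $\ell\le s+1$ be her new rank, and put
\[
B:=\phi(\ell,s+1),\qquad \eta:=\max\{h_{s+1}-h_s,\,0\}.
\]
Then $h_s+\eta=\max\{h_s,h_{s+1}\}\le B$. The work of $i$ is at most $h_s$ before the switch and, by~\eqref{eq:bonus}, at least $B$ after it. We measure utilities in units of $H-L$. By Lemma~\ref{le:local}, it suffices to show that $u_i$ and each $u_i+u_j$ grow by an amount in $[h_s,B]$.

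The lump sum drops by $\eta/2$. So $u_i$ grows by $B-\eta/2$, which lies in $[h_s,B]$. The sum $u_i+u_j$ grows by $B-\eta+d$, where $d$ is the change in the bonus of $j$. It remains to prove
\begin{equation}\label{eq:d}
h_s+\eta-B\ \le\ d\ \le\ \eta,
\end{equation}
where the left-hand side is at most $0$. There are three cases.
\begin{description}
\item[($j$ is high)] Here $d=0$.
\item[($j$ is low, of old rank $m<\ell$)] Her rank does not change. Since $\phi(m,s)\ge h_s$ and $\phi(m,s+1)=\max\{\phi(m,s),h_{s+1}\}$, we have $0\le d\le\eta$.
\item[($j$ is low, of old rank $m\ge\ell$)] Now $d=\phi(m+1,s+1)-\phi(m,s)$. As in the previous case, $d\le\phi(m,s+1)-\phi(m,s)\le\eta$. Moreover, $m\le s$ gives $\phi(m+1,s+1)\ge h_s+\eta$, and $m\ge\ell$ gives $\phi(m,s)\le B$.
\end{description}
Thus~\eqref{eq:d} holds in each case.
\end{proof}

\section{Balanced allocations}
A \emph{utilitarian problem} is a set $\cA$ together with arbitrary constants $\beta_a$, $a\in\cA$. Given weights $\alpha\in\R_+^n$ and public unit costs $\gamma\in\R^n$, the goal is to minimize
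\begin{equation}\label{eq:cost}
\sum_{i=1}^n(\alpha_i\theta_i+\gamma_i)a_i+\beta_a .
\end{equation}
For $\gamma=0$ this is the weighted social cost of~\cite{MPW}.

\begin{definition}[balanced problem]
Two distinct allocations $a,b$ are \emph{adjacent} if, for some $c\in\R^n$, both minimize $\langle c,x\rangle+\beta_x$ over $x\in\cA$ and all minimizers lie on the segment $[a,b]$. The problem is \emph{balanced} if $a-b$ is a multiple of a vector in $\{0,\pm1\}^n$ whenever $a$ and $b$ are adjacent.
\end{definition}

For $\beta=0$, adjacent allocations are the endpoints of an edge of the convex hull of $\cA$.

\begin{theorem}\label{th:balanced}
For every utilitarian problem and every two-values domain, the following are equivalent:
\begin{enumerate}
\item The problem is balanced.
\item For all $\alpha\in\R_+^n$ and all $\gamma$, returning the lexicographically smallest minimizer of~\eqref{eq:cost} is strongly bribeproof under midpoint payments.
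\item For all strictly positive $\alpha$ and all $\gamma$, some bribeproof mechanism always returns a minimizer of~\eqref{eq:cost}.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ By Lemma~\ref{le:midpoint} it is enough to prove~\eqref{eq:influence}. Adding $(\epsilon,\epsilon^2,\dots,\epsilon^n)$ to $\gamma$, for small $\epsilon>0$, makes $A(\theta)$ the unique minimizer for each of the finitely many $\theta$. This remains true in a neighborhood of the new $\gamma$.

Fix $i$ and $\theta_{-i}$. If $\alpha_i=0$, then $i$ has no influence and there is nothing to prove. Otherwise let $\theta_i=t$ range over the interval $[L,H]$. We choose $\gamma$ in the neighborhood so that, for every $t$,
\begin{itemize}
\item[(a)] no two distinct allocations with the same $i$-th coordinate have equal cost, and
\item[(b)] no three non-collinear allocations have equal cost.
\end{itemize}
To see that this is possible, note that a tie between $x$ and $x'$ is an equation $\langle\gamma+t\alpha_ie_i,\,x-x'\rangle=\text{const}$, where $e_i$ is the $i$-th unit vector. In case (a), and in case (b) after eliminating $t$ from two such equations, we get $\langle\gamma,d\rangle=\text{const}$ with $d\ne0$. So $\gamma$ only has to avoid finitely many hyperplanes.

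The minimum cost is a concave piecewise linear function of $t$. By (a), the minimizer is unique inside each piece. Consider a breakpoint, with minimizer $a$ just before it and $b$ just after it. Among the minimizers at the breakpoint, $a$ has the largest $i$-th coordinate and $b$ the smallest, and $a_i>b_i$. By (b), all these minimizers lie on $[a,b]$. Thus $a$ and $b$ are adjacent, and since the problem is balanced,
\[
|a_j-b_j|\le a_i-b_i\qquad\text{for all }j.
\]
Summing over the breakpoints between $L$ and $H$ gives~\eqref{eq:influence}.

$(2\Rightarrow3)$ This is immediate.

$(3\Rightarrow1)$ If the problem is not balanced, there are adjacent $a,b$ and agents $i,j$ with
\[
0<a_i-b_i<|a_j-b_j|.
\]
Let $c$ witness the adjacency. Choose $\alpha_i=\epsilon$, $\alpha_l=\epsilon^2$ for $l\ne i$, and $\gamma=c-\epsilon\frac{L+H}{2}e_i$. The cost of $x$ becomes
\[
\langle c,x\rangle+\beta_x+\epsilon\Big(\theta_i-\frac{L+H}{2}\Big)x_i+\epsilon^2\sum_{l\ne i}\theta_lx_l .
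\]
For small $\epsilon>0$, the unique minimizer is $a$ when $\theta_i=L$ and $b$ when $\theta_i=H$, regardless of the other types. Lemma~\ref{le:square} then gives $|a_j-b_j|\le a_i-b_i$, a contradiction.
\end{proof}

Every problem with $\cA\subseteq\{0,1\}^n$ is balanced, for any $\beta$. A fixed tie-breaking order can be encoded by adding to $\beta_a$ a tiny multiple of the position of $a$ in the order. Hence Theorem~\ref{th:balanced} contains the main theorem of~\cite{MPW}. It also covers problems with arbitrarily large amounts of work.

\begin{corollary}
Let $\cA=\{a\in\mathbb Z^n: Ma=b,\ 0\le a\le c\}$ be nonempty, with $M$ totally unimodular and $b,c$ integral. On every two-values domain, a strongly bribeproof mechanism minimizes $\sum_i\alpha_i\theta_ia_i$ over $\cA$. This includes min-cost flow and transportation problems with arbitrary integer capacities and demands, each arc being an agent.
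\end{corollary}
\begin{proof}
The polytope $\{a\in\R^n:Ma=b,\ 0\le a\le c\}$ has integral vertices, so it is the convex hull of $\cA$. Each of its edges is parallel to a nonzero vector of minimal support in the kernel of $M$. By Cramer's rule, such a vector is proportional to one in $\{0,\pm1\}^n$.
\end{proof}

\section{Tight bounds for the approximate social cost}
We now consider the plain social cost $\sum_i\theta_ia_i$. Always returning an allocation of least total work, with constant payments, is collusion-proof and has ratio at most $w_k/w_1$. The next theorem matches this bound. It applies also to randomized mechanisms that are \emph{bribeproof in expectation}, that is, with respect to expected utilities.

\begin{theorem}\label{th:apx}
Fix a domain $0<w_1<\dots<w_k$ with $k\ge2$ and a number $\sigma\ge1$, and suppose that $k\ge3$ or $\sigma>1$. For every $\epsilon>0$ there is a set $\cA\subseteq\{0,1,\sigma\}^n$ on which no mechanism that is bribeproof in expectation approximates the social cost within $w_k/w_1-\epsilon$. For $\sigma=1$ the instance is a path auction.
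\end{theorem}
\begin{proof}[Main ideas]
Take many long disjoint paths, and two agents on the same path, one of type $w_1$ and one of type $w_k$. When the path becomes more likely, their utilities must move apart at a rate of about $w_k-w_1$. A third agent on the path can lower her type one value at a time, and by Lemma~\ref{le:local} she can separate the two utilities only at a rate equal to the largest gap in the domain. This rate is smaller, so the probability of the path can hardly react to its cost. The full proof is in Appendix~\ref{app:apx}.
\end{proof}

\begin{corollary}
The best approximation ratio of bribeproof path auctions on general networks, deterministic or randomized, is $1$ if $k=2$ and exactly $w_k/w_1$ if $k\ge3$.
\end{corollary}

\section{Makespan minimization}
In scheduling on related machines, indivisible jobs of given positive sizes are assigned to the agents, and $a_i$ is the total size assigned to machine $i$. The goal is to minimize the \emph{makespan} $\max_i\theta_ia_i$. All we need is that $\cA$ is \emph{symmetric}, that is, closed under permutations of the coordinates.

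\begin{theorem}\label{th:makespan}
For every symmetric $\cA$ and every two-values domain, there is a bribeproof ranked mechanism that minimizes the makespan exactly.
\end{theorem}
\begin{proof}
Let $V$ be the set of vectors in $\cA$ with nonincreasing entries, and put $v_{n+1}:=0$. With $s$ low agents, every permutation of $v\in V$ has makespan at least
\[
C_s(v):=\max\{Lv_1,\ Hv_{s+1}\},
\]
because, for $s<n$, one of the $s+1$ largest entries goes to a high agent. Giving the $s$ largest entries to the low agents attains this value. So the optimum is $T_s:=\min_{v\in V}C_s(v)$, and $T_0\ge T_1\ge\dots\ge T_n$.

Let $v^s$ be a minimizer of $C_s$ which, among all minimizers, has the \emph{smallest entry $v_{s+1}$}. The resulting ranked mechanism is exact. Suppose that~\eqref{eq:star} fails, so that $v^t_{s+1}<v^s_{s+1}$ for some $s<t$. Then
\[
Lv^t_1\le T_t\le T_s\qquad\text{and}\qquad Hv^t_{s+1}<Hv^s_{s+1}\le T_s .
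\]
Hence $v^t$ also minimizes $C_s$, contradicting the choice of $v^s$. The result follows from Theorem~\ref{th:ranked}.
\end{proof}

\begin{example}
The lower bound of~\cite{MPW} for linear payments uses three machines, jobs of sizes $10,6,6$, and types $L=1$, $H=2+\epsilon$ with $0<\epsilon<2/3$. Here $v^0=v^1=v^3=(10,6,6)$ and $v^2=(12,10,0)$. Thus $(h_0,\dots,h_3)=(10,6,0,0)$ and the lump sums vanish. Our mechanism refunds the reported costs, and adds $10(H-L)$ for the first low machine and $6(H-L)$ for the second.
\end{example}

\begin{corollary}\label{cor:ptas}
On two-values domains, for every fixed $\epsilon>0$, a polynomial-time bribeproof mechanism approximates the makespan on related machines within $1+\epsilon$.
\end{corollary}
\begin{proof}
Hochbaum and Shmoys~\cite{HS} compute a $(1+\epsilon)$-approximate schedule on related machines in polynomial time. Run their algorithm on the $n+1$ vectors $(L,\dots,L,H,\dots,H)$, and let $\cA'$ consist of all permutations of the resulting allocations. This set is symmetric, does not depend on the reports, and contains a $(1+\epsilon)$-approximate allocation for every type vector. Apply Theorem~\ref{th:makespan} to $\cA'$, for which $|V|\le n+1$.
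\end{proof}

\subsection{Three-values domains}
A single job can be allocated exactly with three values, but not with four~\cite{MPW}. The latter fact, applied to $\{1,K,K^2,K^3\}$ for large $K$, rules out every constant ratio with four values. With three values, two jobs already prevent exactness.

\begin{theorem}\label{th:three}
For two machines, jobs of sizes $2$ and $1$, and the domain $\{1,5,10\}$, no bribeproof mechanism approximates the makespan within a factor smaller than $3/2$.
\end{theorem}
\begin{proof}
The makespans of the four feasible allocations are as follows:
\[
\begin{array}{c|cccc}
\theta&(3,0)&(2,1)&(1,2)&(0,3)\\\hline
(5,5)&15&10&10&15\\
(5,10)&15&10&20&30\\
(1,5)&3&5&10&15\\
(1,10)&3&10&20&30
\end{array}
\]
Suppose the ratio is below $3/2$. After renaming the machines, $A(5,5)=(2,1)$. The table forces $A(5,10)=(2,1)$ and $A(1,5)=A(1,10)=(3,0)$. Lemma~\ref{le:square} with $i=1$ and $j=2$ now gives $10-5\le5-1$, which is false.
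\end{proof}

\section{Joint misreports and larger coalitions}
Unlike Theorem~\ref{th:balanced}, Theorem~\ref{th:makespan} does not protect against two agents who both lie. This is unavoidable, as we prove in Appendix~\ref{app:strong}.

\begin{theorem}\label{th:strong}
There are a constant $\rho>1$, a two-values domain, and an instance with four machines and sixteen jobs, on which no strongly bribeproof mechanism approximates the makespan within $\rho$.
\end{theorem}

A constant factor, however, buys protection against all coalitions.

\begin{theorem}\label{th:two}
On every two-values domain, a collusion-proof mechanism approximates the makespan on related machines within $2$.
\end{theorem}
\begin{proof}
Fix a \emph{default} schedule whose loads $c_1,\dots,c_n$ minimize $\max_ic_i$ and, subject to this, $\sum_ic_i^2$. Let $c_{\min}$ be the least load. A machine with two or more jobs has $c_i\le2c_{\min}$, since otherwise moving its smallest job to a least loaded machine would improve the schedule.

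Given the reports, take an optimal schedule $O$, of makespan $T$. Note that $Lc_i\le T$ for all $i$. Starting from the default schedule, we move some jobs of the high machines to the machines they occupy in $O$.
\begin{description}
\item[($T\le Hc_{\min}$)] Move all jobs of the high machines. A high machine $i$ ends with load at most $T/H\le c_i$.
\item[($T>Hc_{\min}$)] Move only their jobs of size greater than $T/H$, which $O$ places on low machines. A high machine keeps a subset of her default jobs. Her load is at most $T/H$ if she had at most one job, and at most $2c_{\min}<2T/H$ otherwise.
\end{description}
In both cases a low machine $i$ has load between $c_i$ and $c_i+T/L$, and a high machine $i$ has load at most $\min\{c_i,2T/H\}$. So the makespan is at most $2T$.

Define the payments by $u_i(\theta)=(H-\theta_i)c_i$. For true type $\theta_i$ and reports $\hat\theta$, the utility of $i$ is
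\[
(H-\theta_i)c_i+(\hat\theta_i-\theta_i)\big(A_i(\hat\theta)-c_i\big).
\]
The second term is never positive. Thus no vector of reports gives any agent more than her truthful utility.
\end{proof}

\section{Conclusion and open questions}
For utilitarian problems with two values, what matters is the direction in which an optimal allocation can move, and linear payments handle all weights and public costs whenever any payments do. For the makespan, linear payments lose a constant factor while payments based on ranks lose nothing.

Two approximation ratios for the makespan remain undetermined. With two values, the best ratio of strongly bribeproof mechanisms is greater than $1$ and at most $2$. With three values, we have a lower bound of $3/2$, while giving all jobs to a fastest machine through the one-item auction of~\cite{MPW} has ratio $n$. We do not know whether a constant ratio is possible there.

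\appendix
\section{Postponed proofs}

\subsection{Proof of Theorem~\ref{th:apx}}\label{app:apx}
Let $g$ be the largest difference between consecutive values of the domain, and let $R:=\sigma(w_k-w_1)$. The hypothesis says that $R>g$. Put $C:=2R/(R-g)$.

The instance has $K$ groups, each consisting of $m$ \emph{ordinary} agents and $q$ pairs of \emph{special} agents. A feasible allocation selects one group. It gives work $1$ to the ordinary agents of that group, work $\sigma$ to its special agents, and nothing to the other groups. For $\sigma=1$ this is the path auction on $K$ internally disjoint paths.

Consider a mechanism that is bribeproof in expectation, and let $x_P(\theta)$ be the probability that it selects group $P$. Lemma~\ref{le:local} applies to expected work and expected utilities. In particular, $x_P$ is nonincreasing in the type of each member of $P$.

For $t\in\{0,\dots,q\}^K$, let $\theta(t)$ be the type vector in which the first $t_Q$ pairs of each group $Q$ have type $w_1$ and all other agents have type $w_k$. Let $\theta^P(t)$ be obtained from it by lowering the ordinary agents of $P$ to $w_1$. Fix $P$ and all coordinates of $t$ except $s:=t_P$, and write
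\[
X_0(s):=x_P(\theta(t)),\qquad X_1(s):=x_P(\theta^P(t)).
\]
For $b\in\{0,1\}$ and $s<q$, let $\delta_b(s):=X_b(s+1)-X_b(s)\ge0$.

\begin{claim}
For $0\le s<q$, we have $X_1(s)-X_0(s)\le C\,(\delta_0(s)+\delta_1(s))$.
\end{claim}
\begin{proof}
We drop the argument $s$. Let $j,j'$ be pair number $s+1$ of group $P$, and let $F:=u_j-u_{j'}$. Write $\tau_0:=\theta(t)$ and $\tau_1:=\theta^P(t)$. Let $\tau_b^j$ be obtained from $\tau_b$ by lowering $j$ to $w_1$, and define $\tau_b^{j'}$ likewise. By monotonicity, $x_P(\tau^j_b)$ and $x_P(\tau^{j'}_b)$ lie in $[X_b,X_b+\delta_b]$. We set
\[
E_b:=F(\tau_b^j)-F(\tau_b^{j'})
\]
and bound $E_1-E_0$ in two ways.

\emph{Moving the special agents.} By Lemma~\ref{le:local}, from $\tau_b$ to $\tau_b^j$ both $u_j$ and $u_j+u_{j'}$ grow by an amount between $RX_b$ and $R(X_b+\delta_b)$. Since $F=2u_j-(u_j+u_{j'})$,
\[
R(X_b-\delta_b)\le F(\tau_b^j)-F(\tau_b)\le R(X_b+2\delta_b).
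\]
Exchanging $j$ and $j'$ gives the same bounds for $F(\tau_b)-F(\tau_b^{j'})$. Hence $2R(X_b-\delta_b)\le E_b\le2R(X_b+2\delta_b)$, and
\begin{equation}\label{eq:lower}
E_1-E_0\ge2R\,(X_1-X_0-\delta_1-2\delta_0).
\end{equation}

\emph{Moving the ordinary agents.} Go from $\tau_0^j$ to $\tau_1^j$ in steps, each lowering one ordinary agent $i$ of $P$ to the next smaller value of the domain. Since $F=(u_i+u_j)-(u_i+u_{j'})$, Lemma~\ref{le:local} shows that a step changes $F$ in absolute value by at most $g$ times the increase of $x_P$. Summing over the steps,
\[
|F(\tau_1^j)-F(\tau_0^j)|\le g\,(X_1+\delta_1-X_0).
\]
The same holds with $\tau^{j'}_b$ in place of $\tau^j_b$, so
\begin{equation}\label{eq:upper}
E_1-E_0\le2g\,(X_1-X_0+\delta_1).
\end{equation}
From \eqref{eq:lower} and \eqref{eq:upper} we get $(R-g)(X_1-X_0)\le(R+g)\delta_1+2R\delta_0\le2R(\delta_0+\delta_1)$.
\end{proof}

Now choose $P$ uniformly at random and, independently, choose $t$ uniformly from $\{0,\dots,q-1\}^K$. We have $\sum_{s<q}\delta_b(s)\le1$, and $\sum_Px_P(\theta(t))=1$ for every $t$. The claim therefore yields
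\[
\mathbb E\big[x_P(\theta^P(t))\big]\le\frac1K+\frac{2C}{q}.
\]
Fix $P$ and $t$ for which $x_P(\theta^P(t))$ is at most this bound. Under the types $\theta^P(t)$, selecting $P$ costs at most $mw_1+2q\sigma w_k$, while selecting any other group costs at least $mw_k$. The ratio of the mechanism is thus at least
\[
\Big(1-\frac1K-\frac{2C}{q}\Big)\frac{mw_k}{mw_1+2q\sigma w_k}.
\]
This exceeds $w_k/w_1-\epsilon$ if we choose first $K$ and $q$, and then $m$, large enough.\qed

\subsection{Proof of Theorem~\ref{th:strong}}\label{app:strong}
We construct jobs that can be split almost evenly in only two ways.

\begin{claim}
There is a positive $4\times4$ matrix $y$ in which the sets of cells with sum $1$ are exactly the rows and the columns.
\end{claim}
\begin{proof}
Let $Y$ be the affine space of matrices whose rows and columns all sum to $1$. Suppose that a set $J$ of cells has sum $1$ throughout $Y$. Its indicator matrix is then a linear combination of those of the rows and columns, so its entries have the form $\mu_i+\nu_j$. If neither $\mu$ nor $\nu$ were constant, these entries would take at least three values. So $J$ is a union of rows or a union of columns and, having sum $1$, it is a single row or column. Every other set has sum $1$ at most on a proper affine subspace of $Y$. Finitely many such subspaces cannot cover the positive matrices, which form a nonempty open subset of $Y$.
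\end{proof}

Let $d=(3,1,-2,-2)$, let $\epsilon>0$ be small, and set $L=1$ and $H=1+4\epsilon$. For each cell $(i,j)$ there is a job of size $y_{ij}+\epsilon d_j/4$. Every row has total size $1$, and column $j$ has total size $1+\epsilon d_j$.

Scheduling by rows has makespan at most $H$. So in an optimal schedule all loads are at most $1+4\epsilon$ and, as they sum to $4$, at least $1-12\epsilon$. For small $\epsilon$, the claim implies that each machine receives a row or a column. Since every row meets every column, an optimal schedule consists of the four rows or of the four columns.
\begin{description}
\item[(One low machine)] Scheduling by columns puts load at least $1+\epsilon$ on a high machine, and has makespan greater than $H$. So the optimum uses the rows, and every load is $1$.
\item[(Three low machines)] Scheduling by columns, with load $1-2\epsilon$ on the high machine, has makespan $1+3\epsilon<H$. The other candidates have makespan at least $H$. So the low machines get loads $1+3\epsilon$, $1+\epsilon$ and $1-2\epsilon$.
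\end{description}

Consider an exact mechanism and a type vector with three low machines. The two low machines with loads $1+\epsilon$ and $1-2\epsilon$ have total work $2-\epsilon$ and some total payment $\pi$. If both report $H$, they have total work $2$ and some total payment $\pi'$. Strong bribeproofness, applied when both are truly low and when both are truly high, requires
\[
\pi-L(2-\epsilon)\ge\pi'-2L\qquad\text{and}\qquad\pi'-2H\ge\pi-H(2-\epsilon).
\]
Adding the two inequalities gives $L\ge H$, a contradiction. So no exact mechanism is strongly bribeproof. As there are finitely many schedules and type vectors, every $\rho$-approximate mechanism for this instance is exact when $\rho>1$ is close enough to $1$.\qed

\end{document}
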